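\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Spectral Expansions of Isotropic Random Fields of Arbitrary Rank in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give spectral expansions of homogeneous and isotropic random fields for every dimension, every closed group of orthogonal symmetries, and every finite-dimensional representation of that group. For the full orthogonal group and tensors of any rank the expansions are in closed form. The extreme points of the associated convex compact set form a finite disjoint union of projective spaces. This decides a conjecture of Malyarenko and Ostoja-Starzewski: the number of components is finite, but from rank $3$ on they need not be points or ellipsoids. We also extend Schoenberg's theorem on Gaussian mixtures to tensors of any rank. We describe all correlation tensors that are admissible in every dimension, and prove that one admissible in dimension $d$ lies within $O(1/d)$ of them. This order is optimal.
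\end{abstract}

\section{Introduction}

A random continuous medium is described by tensor fields of several ranks: velocity has rank $1$, stress and conductivity have rank $2$, and the piezoelectric and elastic moduli have ranks $3$ and $4$. If the medium has no preferred place or direction, symmetry reduces the correlation tensor of such a field to finitely many functions of distance. These functions are not arbitrary. To build a model one must know which of them can occur, and how to generate the field from uncorrelated noise.

For scalar fields Schoenberg \cite{Schoenberg} gave two answers. The isotropic correlation functions on the Euclidean space $E^d$ are the scale mixtures of a single Bessel function, and those admissible in \emph{every} dimension are the Gaussian mixtures
\begin{equation}\label{eq:schoenberg}
R(\xi)=\int_0^\infty \ee^{-t^2\|\xi\|^2/2}\dd\Phi(t).
\end{equation}
The expansion of the scalar field itself is due to Yadrenko and Yaglom, see \cite{Survey}. Yaglom \cite{Yaglom} extended the first answer to vector fields on $E^d$. For symmetric tensors of rank $2$, Lomakin \cite{Lomakin} showed that
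\begin{equation}\label{eq:lomakin}
\begin{aligned}
R_{ij\ell m}(\xi)&=a_1\delta_{ij}\delta_{\ell m}+a_2(\delta_{i\ell}\delta_{jm}+\delta_{im}\delta_{j\ell})\\
&\quad+a_3(\xi_j\xi_\ell\delta_{im}+\xi_i\xi_m\delta_{j\ell}+\xi_i\xi_\ell\delta_{jm}+\xi_j\xi_m\delta_{i\ell})\\
&\quad+a_4(\xi_i\xi_j\delta_{\ell m}+\xi_\ell\xi_m\delta_{ij})+a_5\xi_i\xi_j\xi_\ell\xi_m,
\end{aligned}
\end{equation}
where the $a_q$ depend on $\rho=\|\xi\|$ only.

Malyarenko and Ostoja-Starzewski \cite{MOS} determined the admissible $a_q$ on $E^3$. They also expanded the fields of ranks $1$ and $2$, using Cholesky factors of infinite matrices. In their approach the normalised spectral density takes values in a convex compact set $\mathcal C$. They conjectured that, in general, the extreme points of $\mathcal C$ fall into finitely many connected components, that each component is a point or an ellipsoid, and that the expansion has one integral per component. Their later works \cite{Hooke,Book,Survey} contain a general formula for the correlation tensor in terms of such compact sets, and calculate it case by case for ranks up to $4$. For the rotation group of $E^3$, Ogura \cite{Ogura} expanded fields with values in irreducible representations. Dai, Kamionkowski and Jeong \cite{DKJ} obtained the modes of ranks $1$ and $2$ by differentiating scalar modes, an idea that we use below.

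In this paper we determine the compact sets for all dimensions, groups and representations, and find exactly when the conjecture holds (Theorem~\ref{th:1}). We expand the fields with respect to uncorrelated random measures, using only the square root of a finite matrix (Theorem~\ref{th:2}), and give closed formulae for all ranks and dimensions (Theorem~\ref{th:3}). We then prove the analogue of \eqref{eq:schoenberg} for all ranks (Theorem~\ref{th:4}), with the optimal rate of approximation (Theorem~\ref{th:5}).

Several tools are classical. The argument behind Theorem~\ref{th:1} is Schur's lemma for unitary and antiunitary symmetries, as in Dyson's threefold way \cite{Dyson}. The diagrams below are those of the rook-Brauer algebra \cite{HalversonDelMas}. For scalar fields, the upper bound in Theorem~\ref{th:5} follows from the estimate of Diaconis and Freedman \cite{DF}, and Lemma~\ref{lem:gauss} is a weighted form of that estimate.

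Section~\ref{sec:2} contains the notation and the statements, Section~\ref{sec:3} the proofs, and Section~\ref{sec:4} some examples and consequences.

\section{Preliminaries}\label{sec:2}

Identify $E^d$ with $\mathbb R^d$, with standard basis $e_1,\dots,e_d$, so that $E^n\subset E^d$ for $n\leqslant d$. Let $G$ be a closed subgroup of $O(d)$, and let $U$ be an orthogonal representation of $G$ in a finite-dimensional real space $V\ne\{0\}$. All random fields are second-order and mean-square continuous.

\begin{definition}
A $V$-valued random field $T(x)$, $x\in E^d$, is \emph{homogeneous and isotropic} if its mean $E$ is a constant tensor fixed by $U(G)$, its correlation tensor
\[
R(x-y)=\mathsf E\bigl[(T(x)-E)(T(y)-E)^\top\bigr]
\]
depends only on $x-y$, and $R(g\xi)=U(g)R(\xi)U(g)^{-1}$ for all $g\in G$.
\end{definition}

From now on, a correlation tensor is always that of such a field. A \emph{nonnegative} operator is a Hermitian nonnegative-definite one. Invariant measures on compact groups and on spheres have total mass $1$. A family of vector-valued random measures is \emph{standard with control measure $\mu$} if all their coordinates are real, centred, mutually uncorrelated orthogonal scattered random measures with control measure $\mu$. Expansions of fields converge in mean square, and may require an enlargement of the probability space.

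Let $W=V\oplus\ii V$, and let $\kappa$ be the complex conjugation in $W$. The group $\hat G=G\times\{1,-1\}$ acts on the wavenumber domain $\mathbb R^d$ and on $W$ by
\[
(g,\varepsilon)p=\varepsilon gp,\qquad \hat U(g,1)=U(g),\qquad \hat U(g,-1)=U(g)\kappa .
\]
Let $\hat G_p$ be the stabiliser of $p$. Denote by $\mathcal C_p$ the convex compact set of nonnegative operators in $W$ that have unit trace and commute with $\hat U(\hat G_p)$. For tensor representations of $O(3)$ and $p\neq0$, this is the set $\mathcal C$ of \cite{MOS}.

Regard $W$ as a real space with inner product $\RE(\cdot,\cdot)$. Let $\Gamma_p$ be the compact group of orthogonal operators generated by $\hat U(\hat G_p)$ and multiplication by $\ii$. Write
\[
W=m_1W_1\oplus\dots\oplus m_NW_N,\qquad m_j\geqslant1,
\]
where the $W_j$ are inequivalent irreducible real representations of $\Gamma_p$. By Schur's lemma, the algebra $\mathbb D_j$ of intertwining operators of $W_j$ is $\mathbb R$, $\mathbb C$, or $\mathbb H$.

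\begin{theorem}\label{th:1}
\textup{(a)} The set $\mathcal C_p$ is affinely isomorphic to the set of tuples $(f_1,\dots,f_N)$, where $f_j$ is a nonnegative $m_j\times m_j$ matrix over $\mathbb D_j$ and $\sum_j\tr f_j=1$. Its extreme points form exactly $N$ connected components, and the $j$th one is homeomorphic to the projective space $\mathbb D_jP^{m_j-1}$. This component is a point if $m_j=1$ and an ellipsoid if $m_j=2$. If $m_j\geqslant3$, it is homeomorphic to neither.

\textup{(b)} If $G=O(d)$ and $p\neq0$, then every $\mathbb D_j$ is $\mathbb R$, and the $m_j$ are the multiplicities in the restriction of $U$ to $O(d-1)$.

\textup{(c)} Let $G=O(3)$ and $p\ne0$. Let $V$ be an invariant subspace of $(E^3)^{\otimes r}$ containing $\ell_i$ irreducible summands of dimension $2i+1$. Then the $m_j$ are the nonzero numbers among
\[
\sum_{i\text{ even}}\ell_i,\qquad\sum_{i\text{ odd}}\ell_i,\qquad\sum_{i\geqslant s}\ell_i\quad(1\leqslant s\leqslant r).
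\]
All components are points or ellipsoids if and only if $\sum_{i\geqslant1}\ell_i\leqslant2$ and $\sum_{i\text{ even}}\ell_i\leqslant2$.
\end{theorem}

Thus the conjecture holds on $E^3$ for $r\leqslant2$, and fails for the piezoelectric and elasticity tensors, see Table~\ref{tab:1}. For elasticity, three components are reported in the arXiv version of \cite{Hooke}; Theorem~\ref{th:1} shows that there are five.

\begin{table}[ht]
\centering
\caption{The extreme points of $\mathcal C$ for $G=O(3)$}\label{tab:1}
\begin{tabular}{|l|l|l|l|}
\hline
$V$ & $\ell_0,\ell_1,\dots$ & $m_j$ & Components\\
\hline
$E^3$ & $0,1$ & $1,1$ & two points\\
$\mathsf S^2(E^3)$ & $1,0,1$ & $2,1,1$ & an ellipse, two points\\
$\mathsf S^2(E^3)\otimes E^3$ & $0,2,1,1$ & $1,3,4,2,1$ & $\mathbb RP^3$, $\mathbb RP^2$, an ellipse, two points\\
$\mathsf S^2(\mathsf S^2(E^3))$ & $2,0,2,0,1$ & $5,3,3,1,1$ & $\mathbb RP^4$, $\mathbb RP^2$, $\mathbb RP^2$, two points\\
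\hline
\end{tabular}
\end{table}

Since $\hat G$ is compact, measurable selection \cite[\S12]{Kechris} provides a Borel set $\mathcal P\subset\mathbb R^d$ that meets each orbit once, and Borel maps $\gamma(q)\in\hat G$, $p(q)\in\mathcal P$ with $q=\gamma(q)p(q)$. A \emph{spectral pair} $(\mu,f)$ consists of a finite measure $\mu$ on $\mathcal P$ and a $\mu$-equivalence class of Borel functions with $f(p)\in\mathcal C_p$. Let $\{y_a\}$ be a real orthonormal basis of $L^2(G)$, and let $\{w_b\}$ be an orthonormal basis of the real space $W$.

\begin{theorem}\label{th:2}
The equation
\begin{equation}\label{eq:general}
R(\xi)=\int_{\mathcal P}\int_G\RE\bigl[\ee^{\ii(gp,\xi)}U(g)f(p)U(g)^{-1}\bigr]\dd g\dd\mu(p)
\end{equation}
defines a bijection between spectral pairs and correlation tensors. The field has the expansion
\[
T(x)=E+\sum_{a,b}\int_{\mathcal P}\left(\int_Gy_a(g)\RE\bigl[\ee^{\ii(gp,x)}U(g)f(p)^{1/2}w_b\bigr]\dd g\right)\mathrm dZ_{ab}(p),
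\]
where the scalar random measures $Z_{ab}$ are standard with control measure $\mu$.
\end{theorem}

Equation \eqref{eq:general} is a form of the general formula of \cite{Hooke,Survey}; Theorem~\ref{th:1} says what its parameters are.

In the rest of this section $G=O(d)$, the rank $r\geqslant0$ is fixed, $V_d=(E^d)^{\otimes r}$, and $U(g)=g^{\otimes r}$. The space $V_d$ has the basis $e_I=e_{i_1}\otimes\dots\otimes e_{i_r}$.

A \emph{diagram} is a partition of $\{1,\dots,r,1',\dots,r'\}$ into pairs and singletons. Let $\Pi$ be the set of diagrams, and let $s(\pi)$ be the number of singletons of $\pi$, which is even. Write $\tau\succeq\pi$ if every pair of $\pi$ is a pair of $\tau$. For $p\in E^d$ define an operator $L^\pi(p)$ in $V_d$ as follows. To get its entry $(I,J)$, attach the index $i_a$ to $a$ and $j_a$ to $a'$, and multiply together a Kronecker delta for each pair and a coordinate of $p$ for each singleton. For $r=2$ these are the ten monomials in \eqref{eq:lomakin}. Clearly $L^\pi(gp)=U(g)L^\pi(p)U(g)^{-1}$. Put
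\[
h_{d,k}(u)=2^{d/2-1}\Gamma(d/2)\frac{J_{d/2-1+k}(u)}{u^{d/2-1+k}},\qquad h_{\infty,k}(u)=\ee^{-u^2/2},
\]
where $J$ is the Bessel function, and, for $d$ finite or infinite,
\begin{equation}\label{eq:N}
N^\pi_d(z)=\sum_{\tau\succeq\pi}(-1)^{s(\tau)/2}\,h_{d,(s(\pi)+s(\tau))/2}(\|z\|)\,L^\tau(z).
\end{equation}

By Lemma~\ref{lem:diagrams} below, each operator $A$ in $V_d$ that commutes with the stabiliser $O(d-1)$ of $e_d$ can be written as $A=\sum_\pi A_\pi L^\pi(e_d)$. The coefficients are unique if $d\geqslant r+1$; otherwise fix any choice that is linear in $A$. An operator in an invariant subspace of $V_d$ is extended by zero on the orthogonal complement. Let $S^m_\ell$ be real homogeneous harmonic polynomials of degree $\ell$ that form an orthonormal basis of $L^2(S^{d-1})$, and put $u_{\ell m}(z)=h_{d,\ell}(\|z\|)S^m_\ell(z)$.

\begin{theorem}\label{th:3}
Let $d\geqslant2$, and let $V$ be an invariant subspace of $V_d$. The correlation tensors of $V$-valued fields are exactly the functions
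\begin{equation}\label{eq:finite}
R(\xi)=\sum_{\pi\in\Pi}\int_0^\infty N^\pi_d(\lambda\xi)f_\pi(\lambda)\dd\mu(\lambda).
\end{equation}
Here $\mu$ is a finite measure on $[0,\infty)$, and $f$ is a Borel function whose values are real nonnegative operators in $V$ of unit trace, commuting with $O(d-1)$ for $\lambda>0$ and with $O(d)$ for $\lambda=0$. The tensor $R$ determines $\mu$, and determines $f$ $\mu$-almost everywhere. With $b(\lambda)=f(\lambda)^{1/2}$, the field has the expansion
\[
T(x)=E+\sum_{\ell,m}\sum_{\pi\in\Pi}(-1)^{s(\pi)/2}\int_0^\infty b_\pi(\lambda)\,\bigl(L^\pi(\nabla)u_{\ell m}\bigr)(\lambda x)\dd Z_{\ell m}(\lambda),
\]
where the $V$-valued random measures $Z_{\ell m}$ are standard with control measure $\mu$.
\end{theorem}

We now let the dimension vary.

\begin{definition}
A correlation tensor $R$ of a $V_n$-valued field on $E^n$ \emph{extends to dimension} $d\geqslant n$ if some $V_d$-valued field on $E^d$ has a correlation tensor $\tilde R$ with $\tilde R_{IJ}(\xi)=R_{IJ}(\xi)$ for all $\xi\in E^n$ and $I,J\in\{1,\dots,n\}^r$. It is \emph{dimension-free} if it extends to every dimension $d\geqslant n$.
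\end{definition}

For $0\leqslant k\leqslant r$, let $H_k$ be the set of \emph{half-diagrams} with $k$ legs. Such an $\alpha$ splits $\{1,\dots,r\}$ into pairs, $s(\alpha)$ singletons, and $k$ further points, the \emph{legs}, labelled $1,\dots,k$. Let $B^\alpha(p)\colon(E^n)^{\otimes k}\to V_n$ be the linear map that puts the $a$th factor at the leg $a$, the tensor $\sum_ie_i\otimes e_i$ at each pair, and $p$ at each singleton. For $\alpha,\beta\in H_k$, form the diagram $\alpha\beta$ by drawing $\alpha$ on the unprimed points and $\beta$ on the primed points, and pairing legs with equal labels. Then $L^{\alpha\beta}(p)=B^\alpha(p)B^\beta(p)^\top$. For $\varphi\in\mathbb R^\Pi$ introduce $r+1$ matrices and a closed convex cone:
\[
A^k(\varphi)=(\varphi_{\alpha\beta})_{\alpha,\beta\in H_k},\qquad
\mathcal K=\{\,\varphi\colon A^0(\varphi),\dots,A^r(\varphi)\text{ are nonnegative}\,\}.
\]
For a multi-index $q$ put $v_q(z)=\ee^{-\|z\|^2/2}z^q/\sqrt{q!}$.

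\begin{theorem}\label{th:4}
Let $n\geqslant1$. The dimension-free correlation tensors on $E^n$ are exactly the functions
\begin{equation}\label{eq:infinite}
R_\Phi(\xi)=\sum_{\tau\in\Pi}(-1)^{s(\tau)/2}L^\tau(\xi)\sum_{\pi\preceq\tau}\int_0^\infty t^{s(\tau)}\ee^{-t^2\|\xi\|^2/2}\dd\Phi_\pi(t),
\end{equation}
where $\Phi$ is a finite $\mathcal K$-valued measure on $[0,\infty)$. One may require $\Phi_\pi(\{0\})=0$ whenever $s(\pi)>0$, and then $\Phi$ is unique if $n\geqslant r+1$.

Write $\mathrm d\Phi=\varphi\dd\nu$, where $\nu$ is a finite measure and $\varphi(t)\in\mathcal K$, and put $c^k(t)=(A^k(\varphi(t))/k!)^{1/2}$. The field has the expansion
\[
T(x)=E+\sum_{k=0}^r\sum_{\alpha,\beta\in H_k}\sum_q(-1)^{\lfloor s(\alpha)/2\rfloor}\int_0^\infty c^k_{\alpha\beta}(t)\,\bigl(B^\alpha(\nabla)v_q\bigr)(tx)\dd Z_{k\beta q}(t),
\]
where the $(E^n)^{\otimes k}$-valued random measures $Z_{k\beta q}$ are standard with control measure $\nu$.
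\end{theorem}

Put $\|R\|=\sup_\xi\max_{I,J}|R_{IJ}(\xi)|$. For a correlation tensor this is the largest variance of a component, by the Cauchy--Schwarz inequality.

\begin{theorem}\label{th:5}
There is a constant $C_r$, depending only on the rank, with the following property. If $1\leqslant n\leqslant d$ and a correlation tensor $R$ on $E^n$ extends to dimension $d$, then there is a dimension-free $R'$ on $E^n$ with
\[
\|R-R'\|\leqslant\frac{C_r}{d}\,\|R\|.
\]
For every $r\geqslant0$ and $n\geqslant2$, the factor $1/d$ cannot be replaced by $o(1/d)$.
\end{theorem}

The choice $n=d$ is allowed, so the estimate applies to every correlation tensor on $E^d$.

\section{Proofs}\label{sec:3}

We begin with the facts shared by several proofs. We use Karhunen's theorem \cite{Karhunen} in the following form. Let $X_t$ be centred real random variables with $\mathsf E[X_tX_s]=\int k_tk_s\dd M$, where $M$ is $\sigma$-finite and the $k_t\in L^2(M)$ are real. Then, possibly on a larger probability space, $X_t=\int k_t\dd Z$ for a real centred orthogonal scattered random measure $Z$ with control measure $M$. We take $M$ to be the product of a finite measure and a counting measure. Each expansion of a field then follows once we check that it has the right correlation tensor.

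Throughout, $\zeta$ is a standard Gaussian vector in the space under consideration.

\begin{lemma}\label{lem:diagrams}
\textup{(a)} The $L^\pi(e_d)$ span the space of operators in $V_d$ that commute with $O(d-1)$. They are linearly independent if $d\geqslant r+1$.

\textup{(b)} For $z\in E^d$,
\[
\int_{S^{d-1}}\ee^{\ii(\theta,z)}L^\pi(\theta)\dd\theta=N^\pi_d(z),\qquad
\mathsf E\bigl[\ee^{\ii(\zeta,z)}L^\pi(\zeta)\bigr]=N^\pi_\infty(z).
\]
\end{lemma}

\begin{proof}
(a) The first fundamental theorem for the orthogonal group \cite{GW} says that its invariant tensors are spanned by products of Kronecker deltas. Apply it to $O(d-1)$ in each summand of $(E^{d-1}\oplus\mathbb Re_d)^{\otimes2r}$. The invariants are spanned by products of copies of $e_d$ and of the delta of $E^{d-1}$. The latter is $\delta-e_d\otimes e_d$, so the $L^\pi(e_d)$ span.

If $d\geqslant r+1$, give the pairs of $\pi$ distinct indices not exceeding $r$, and give its singletons the index $d$. This entry of $L^\tau(e_d)$ is $1$ if $\tau\succeq\pi$ and $0$ otherwise. The system is triangular, which proves independence.

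(b) The uniform measure on the sphere and the Gaussian measure have the Fourier transforms $h_{d,0}(\|z\|)$ and $h_{\infty,0}(\|z\|)$. In both cases, omitting the first subscript, we have $\partial_ih_k(\|z\|)=-z_ih_{k+1}(\|z\|)$. Hence a derivative of $h_0$ of order $s=s(\pi)$ is a sum over all ways of pairing some of its $s$ indices. A way with $j$ pairs contributes $(-1)^{s-j}h_{s-j}$, multiplied by a delta for each pair and a coordinate of $z$ for each remaining index. Multiplication by $(-\ii)^s$ gives \eqref{eq:N}, with $s(\tau)=s-2j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

(a) A real-linear operator in $W$ is complex-linear if and only if it commutes with $\ii$. In that case it is nonnegative if and only if it is symmetric and nonnegative-definite for $\RE(\cdot,\cdot)$. So $\mathcal C_p$ consists of the symmetric nonnegative-definite elements of unit trace in the commutant of $\Gamma_p$.

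Split $W$ into orthogonal isometric copies of the $W_j$. By Schur's lemma the commutant is the direct sum of the algebras of $m_j\times m_j$ matrices over $\mathbb D_j$, and the adjoint is the conjugate transpose. The trace of a symmetric element is a combination of the traces of its blocks with fixed positive coefficients. Rescaling the blocks gives the stated isomorphism.

By the spectral theorem over $\mathbb D_j$, every tuple is a convex combination of tuples with a single nonzero block, equal to a projector of rank one. Each such tuple is extreme, because a nonnegative summand of a projector of rank one is a multiple of it. The projectors in the $j$th block form $\mathbb D_jP^{m_j-1}$. These $N$ sets are compact, connected and disjoint, so they are the components. For $m_j=2$ the projectors are
\[
\begin{pmatrix}\frac12+a&z\\ \bar z&\frac12-a\end{pmatrix},\qquad a\in\mathbb R,\quad z\in\mathbb D_j,\quad a^2+|z|^2=\tfrac14,
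\]
and an affine image of this sphere is an ellipsoid. For $m\geqslant3$, the space $\mathbb RP^{m-1}$ has fundamental group $\mathbb Z_2$. The spaces $\mathbb CP^{m-1}$ and $\mathbb HP^{m-1}$ have nonzero homology in degree $2$ and $4$ respectively, which is below their dimension. None of them is a sphere or a ball.

(b) Let $G_p\cong O(d-1)$ be the stabiliser of $p$ in $G$. The group $\hat G_p$ is generated by $G_p$ and $(-I,-1)$. The operator $U(-I)\kappa$ is an antilinear involution commuting with $U(G)$. Its fixed space is $V'=V_+\oplus\ii V_-$, where $V_\pm$ are the eigenspaces of $U(-I)$ in $V$. As a representation of $G$ it is equivalent to $V$, and $W=V'\oplus\ii V'$. An operator commutes with $\Gamma_p$ if and only if it is the complexification of an operator in $V'$ commuting with $G_p$. Every irreducible real representation of an orthogonal group is absolutely irreducible, since Weyl's construction by traceless tensors \cite{GW} is defined over $\mathbb R$. This proves (b).

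(c) Restrict a summand of dimension $2i+1$ to $O(2)$. It splits into the two-dimensional irreducible representations of weights $1,\dots,i$ and a line fixed by $SO(2)$. A reflection in $O(2)$ is the product of $-I$ and a half-turn about an axis orthogonal to $p$. These act on the line by $(-1)^r$ and $(-1)^i$. So the two characters of $O(2)$ correspond to the two parities of $i$, and the multiplicities are as stated. The final assertion follows from (a), since the remaining sums do not exceed $\sum_{i\geqslant1}\ell_i$. \qed

\subsection{Proof of Theorem~\ref{th:2}}

By Cram\'er's theorem (see \cite{Yaglom,Survey}), the equation $R(\xi)=\int\ee^{\ii(q,\xi)}\dd F(q)$ is a bijection between continuous positive-definite operator-valued functions and finite measures $F$ whose values are nonnegative operators in $W$. A real such function is realised by a $V$-valued Gaussian field. By the uniqueness of $F$, the function $R$ is real and isotropic if and only if
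\begin{equation}\label{eq:F}
F(\gamma A)=\hat U(\gamma)F(A)\hat U(\gamma)^{-1}\qquad\text{for all }\gamma\in\hat G\text{ and Borel }A.
\end{equation}

Assume \eqref{eq:F}. The measure $\sigma=\tr F$ is $\hat G$-invariant. Choose a density $f_0=\mathrm dF/\mathrm d\sigma$ that is everywhere nonnegative with unit trace. For each $\gamma$, the function $\hat U(\gamma)^{-1}f_0(\gamma q)\hat U(\gamma)$ is another version of this density. By Fubini's theorem, so is its average $f(q)$ over $\gamma\in\hat G$. The average satisfies
\begin{equation}\label{eq:f}
f(\gamma q)=\hat U(\gamma)f(q)\hat U(\gamma)^{-1}
\end{equation}
for \emph{all} $\gamma$ and $q$. In particular, $f(p)\in\mathcal C_p$. Conversely, a Borel function on $\mathcal P$ with $f(p)\in\mathcal C_p$ has a unique extension satisfying \eqref{eq:f}, and this extension is Borel.

Invariant measures $\sigma$ correspond bijectively to measures $\mu$ on $\mathcal P$: the measure $\mu$ is the image of $\sigma$ under $q\mapsto p(q)$, and $\sigma$ is the image of $\mathrm d\gamma\times\mu$ under $(\gamma,p)\mapsto\gamma p$. Two solutions of \eqref{eq:f} agree $\sigma$-almost everywhere if and only if they agree $\mu$-almost everywhere on $\mathcal P$. Thus the solutions of \eqref{eq:F} correspond bijectively to spectral pairs. The contributions of $(g,1)$ and $(g,-1)$ to $R$ are complex conjugate, which gives \eqref{eq:general}.

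For complex-linear operators $A$ and $B$ we have
\[
\sum_b\RE(Aw_b)\RE(Bw_b)^\top=\RE(AB^*).
\]
Indeed, the left-hand side does not depend on the basis, and the identity is clear for a basis of $V$ together with its multiples by $\ii$. Take $A=\ee^{\ii(gp,x)}U(g)f(p)^{1/2}$, and let $B$ be the same operator at the point $y$. Parseval's identity in $L^2(G)$ shows that the stated expansion has the correlation tensor \eqref{eq:general}. Karhunen's theorem completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:3}}

Apply Theorem~\ref{th:2} with $\mathcal P=\{\lambda e_d\colon\lambda\geqslant0\}$. Since $U(-I)=\pm I$, the elements of $\mathcal C_p$ commute with $\kappa$, that is, they are real. So the spectral pairs are those described in the theorem. For $\theta=ge_d$,
\[
U(g)f(\lambda)U(g)^{-1}=\sum_\pi f_\pi(\lambda)L^\pi(\theta).
\]
Now \eqref{eq:finite} follows from \eqref{eq:general} and Lemma~\ref{lem:diagrams}(b).

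Put $b(\lambda,\theta)=\sum_\pi b_\pi(\lambda)L^\pi(\theta)$. This is the symmetric square root of the operator in the last display. The classical formula \cite[Chapter~IV]{SteinWeiss}
\[
\int_{S^{d-1}}\ee^{\ii(\theta,z)}S^m_\ell(\theta)\dd\theta=\ii^\ell u_{\ell m}(z)
\]
gives, after differentiation,
\[
\int_{S^{d-1}}\ee^{\ii\lambda(\theta,x)}b(\lambda,\theta)S^m_\ell(\theta)\dd\theta
=\ii^\ell\sum_\pi(-1)^{s(\pi)/2}b_\pi(\lambda)\bigl(L^\pi(\nabla)u_{\ell m}\bigr)(\lambda x).
\]
Call the real matrix that multiplies $\ii^\ell$ here $K_{\ell m}(\lambda,x)$. By Parseval's identity on the sphere,
\[
\sum_{\ell,m}K_{\ell m}(\lambda,x)K_{\ell m}(\lambda,y)^\top=\int_{S^{d-1}}\ee^{\ii\lambda(\theta,x-y)}b(\lambda,\theta)^2\dd\theta .
\]
The integral of the right-hand side with respect to $\mu$ is $R(x-y)$, and Karhunen's theorem applies. \qed

\subsection{Proof of Theorems~\ref{th:4} and \ref{th:5}}

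Below, $C$ and $c$ are positive constants that depend only on $r$ and may change from line to line. ``Large $d$'' means larger than such a constant. For $\varphi\in\mathbb R^\Pi$ put
\[
|\varphi|=\sum_\pi|\varphi_\pi|,\qquad F_\varphi(p)=\sum_\pi\varphi_\pi L^\pi(p).
\]
By Lemma~\ref{lem:diagrams}(b), equation \eqref{eq:infinite} can be written as
\begin{equation}\label{eq:mixture}
R_\Phi(\xi)=\int_0^\infty\mathsf E\bigl[\ee^{\ii t(\zeta,\xi)}F_{\varphi(t)}(\zeta)\bigr]\dd\nu(t).
\end{equation}
Let $\varphi^\circ_\pi=1$ if $\pi=\alpha\alpha$ for some half-diagram $\alpha$, and $\varphi^\circ_\pi=0$ otherwise. The diagram $\alpha\beta$ determines $(\alpha,\beta)$ up to a simultaneous relabelling of the legs. Hence every $A^k(\varphi^\circ)$ is an identity matrix.

The main step is to show that positivity in one large dimension almost forces membership of $\mathcal K$.

\begin{lemma}\label{lem:cone}
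\textup{(a)} If $\varphi\in\mathcal K$, then $F_\varphi(p)$ is nonnegative for all $d$ and all $p\in E^d$.

\textup{(b)} If $d\geqslant2r+3$ and $F_\varphi(\sqrt d\,e_d)$ is nonnegative in $V_d$, then $\varphi+Cd^{-1}|\varphi|\varphi^\circ\in\mathcal K$.
\end{lemma}

\begin{proof}
(a) A diagram with $k$ pairs joining an unprimed point to a primed one equals $\alpha\beta$ for exactly $k!$ choices of $\alpha,\beta\in H_k$. Therefore
\begin{equation}\label{eq:gram}
F_\varphi(p)=\sum_{k=0}^r\frac1{k!}\sum_{\alpha,\beta\in H_k}\varphi_{\alpha\beta}B^\alpha(p)B^\beta(p)^\top,
\end{equation}
and each inner sum is nonnegative.

(b) Put $p=\sqrt d\,e_d$. The operator $F_\varphi(p)$ is symmetric. By Lemma~\ref{lem:diagrams}(a), $\varphi$ is invariant under the exchange of primed and unprimed points, so each $A^k(\varphi)$ is symmetric.

Let $M=d-1-r\geqslant d/2$. For $\alpha\in H_k$ define a test tensor $X_\alpha\in V_d$ by placing
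\[
e_a\ \text{at the leg }a,\qquad \frac1M\sum_{i=r+1}^{d-1}e_i\otimes e_i\ \text{at each pair},\qquad \frac{e_d}{\sqrt d}\ \text{at each singleton}.
\]
To evaluate $(X_\alpha,L^\pi(p)X_\beta)$, draw the pairs of $\pi$, of $\alpha$ (unprimed) and of $\beta$ (primed) on the same $2r$ points. The resulting multigraph consists of cycles and paths, and the inner product is a product of one factor for each component. The factors are as follows.
\begin{itemize}
\item A cycle containing $j$ pairs of $\alpha$ or $\beta$ gives $M^{1-j}$.
\item A path containing a pair of $\alpha$ or $\beta$ gives $0$, because the vectors at its ends are orthogonal to $e_{r+1},\dots,e_{d-1}$.
\item An isolated point is a singleton of $\pi$. It gives $1$ if it is a singleton of $\alpha$ or $\beta$, and $0$ if it is a leg.
\item A path consisting of one pair of $\pi$ gives $1$ if it joins two legs with the same label, $1/d$ if it joins two singletons, and $0$ otherwise.
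\end{itemize}
All factors equal $1$ if and only if $\pi=\alpha\beta$. Any factor other than $1$ lies in $[0,2/d]$. Consequently,
\[
\bigl|(X_\alpha,F_\varphi(p)X_\beta)-\varphi_{\alpha\beta}\bigr|\leqslant2|\varphi|/d .
\]
The matrix $\bigl((X_\alpha,F_\varphi(p)X_\beta)\bigr)_{\alpha,\beta\in H_k}$ is nonnegative. So the eigenvalues of $A^k(\varphi)$ are at least $-2|H_k||\varphi|/d$, and (b) follows.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\eta$ be uniformly distributed on the sphere of radius $\sqrt d$ in $E^d$. For large $d$, all $z\in E^d$ and all $\pi\in\Pi$, every entry of
\[
\mathsf E\bigl[\ee^{\ii(\eta,z)}L^\pi(\eta)\bigr]-\mathsf E\bigl[\ee^{\ii(\zeta,z)}L^\pi(\zeta)\bigr]
\]
has modulus at most $C/d$.
\end{lemma}

\begin{proof}
An entry of $L^\pi$ is zero or a monomial of degree at most $2r$. After a rotation fixing the coordinates in this monomial, the integrand depends on at most $m=2r+1$ coordinates. These coordinates of $\eta$ have the density
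\[
\chi_d(y)=\frac{\Gamma(d/2)}{\Gamma((d-m)/2)(\pi d)^{m/2}}\left(1-\frac{\|y\|^2}{d}\right)_+^{(d-m-2)/2},\qquad y\in\mathbb R^m,
\]
and the constant factor is $(2\pi)^{-m/2}(1+O(1/d))$. Let $\chi$ be the standard Gaussian density. For $\|y\|\leqslant d^{1/4}$, Taylor's formula gives $|\log(\chi_d/\chi)|\leqslant C(1+\|y\|^4)/d\leqslant C$, and therefore $|\chi_d-\chi|\leqslant C(1+\|y\|^4)\chi/d$. For $d\geqslant2m+4$ both densities are at most $C\ee^{-\|y\|^2/4}$, which controls the remaining region. Hence $\int(1+\|y\|)^{2r}|\chi_d-\chi|\dd y\leqslant C/d$.
\end{proof}

The next lemma removes any restriction on $n$.

\begin{lemma}\label{lem:extension}
If $R$ on $E^n$ extends to dimension $d\geqslant r$, then it has an extension $\tilde R$ to that dimension with $\|\tilde R\|\leqslant C\|R\|$.
\end{lemma}

\begin{proof}
Let $T$ be a centred field on $E^d$ that realises some extension. By isotropy,
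\begin{equation}\label{eq:variance}
\mathsf E\bigl[(T(0),U(g)e_J)^2\bigr]\leqslant\|R\|,\qquad g\in O(d),\quad J\in\{1,\dots,n\}^r .
\end{equation}
If $n\geqslant r$, every $e_I$ has the form $U(g)e_J$, and we are done.

Let $n<r$. By Schur--Weyl duality \cite{GW}, $V_d$ is the direct sum of inequivalent irreducible $GL(d)\times S_r$-modules, one for each partition of $r$ with at most $d$ parts. Let $Y$ be the sum of the central idempotents of $\mathbb R[S_r]$ that correspond to partitions with at most $n$ parts. It acts in $V_d$ as an orthogonal projector, commutes with $O(d)$, and is the identity on $V_n$. So the field $YT$ also realises an extension of $R$.

The span of the tensors $U(g)e_J$ with $g\in O(r)$ is the sum of the $r$th tensor powers of all $n$-dimensional subspaces of $E^r$. It is therefore the $GL(r)\times S_r$-submodule of $V_r$ generated by $V_n$, which is $YV_r$. Thus each of the finitely many tensors $Ye_I$, $I\in\{1,\dots,r\}^r$, is a linear combination of tensors $U(g)e_J$, with coefficients independent of $d$ and $R$. By \eqref{eq:variance}, the variance of $(YT(0),e_I)=(T(0),Ye_I)$ is at most $C\|R\|$. Any other $I$ reduces to these by a permutation of the coordinates.
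\end{proof}

\emph{Sufficiency in Theorem~\ref{th:4}.} Let $\Phi$ be $\mathcal K$-valued. In every dimension, $R_\Phi$ is real and isotropic by \eqref{eq:infinite}. It is continuous and positive-definite by \eqref{eq:mixture} and Lemma~\ref{lem:cone}(a). The entries of $L^\tau$ do not depend on the dimension, so these tensors extend one another. Hence $R_\Phi$ is dimension-free.

\medskip
\emph{The upper bound in Theorem~\ref{th:5}.} We prove slightly more: if $R$ extends to dimension $d$, then there is a $\mathcal K$-valued measure $\Phi$ with
\begin{equation}\label{eq:main}
\|R-R_\Phi\|\leqslant\frac Cd\|R\|,\qquad \sum_\pi|\Phi_\pi|([0,\infty))\leqslant C\|R\|.
\end{equation}
For bounded $d$ take $\Phi=0$. Let $d$ be large, and let $\tilde R$ be given by Lemma~\ref{lem:extension}. Apply Theorem~\ref{th:3} and Lemma~\ref{lem:diagrams}(b), substitute $\lambda=t\sqrt d$ and $\theta=\eta/\sqrt d$, and normalise the coefficients. We obtain
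\[
\tilde R(\xi)=\int_0^\infty\mathsf E\bigl[\ee^{\ii t(\eta,\xi)}F_{\psi(t)}(\eta)\bigr]\dd\nu(t),
\]
where $\nu$ is a finite measure, $|\psi(t)|=1$, and $F_{\psi(t)}(\sqrt d\,e_d)$ is nonnegative. By Lemma~\ref{lem:cone}(b), $\varphi(t)=\psi(t)+Cd^{-1}\varphi^\circ$ lies in $\mathcal K$. For large $d$ we have $1/2\leqslant|\varphi(t)|\leqslant2$. Put $\mathrm d\Phi=\varphi\dd\nu$ and $\bar\nu=\nu([0,\infty))$. Lemma~\ref{lem:gauss} and \eqref{eq:mixture} give, on all of $E^d$,
\begin{equation}\label{eq:close}
\|\tilde R-R_\Phi\|\leqslant C\bar\nu/d .
\end{equation}

It remains to bound $\bar\nu$. Consider the linear functional $\Lambda(\varphi)=\mathsf E[\tr F_\varphi(\zeta)]$, calculated in dimension $r+1$. By Lemma~\ref{lem:cone}(a), it is nonnegative on $\mathcal K$, and it vanishes at $\varphi\in\mathcal K$ only if $F_\varphi$ vanishes identically. By Lemma~\ref{lem:diagrams}(a), this forces $\varphi=0$. Compactness now gives $\Lambda(\varphi)\geqslant c|\varphi|$ on $\mathcal K$. Therefore
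\[
\frac c2\,\bar\nu\leqslant\int_0^\infty\Lambda(\varphi(t))\dd\nu(t)=\sum_{I\in\{1,\dots,r+1\}^r}R_\Phi(0)_{II}\leqslant(r+1)^r\left(\|\tilde R\|+\frac{C\bar\nu}d\right).
\]
For large $d$ the last term can be absorbed on the left. So $\bar\nu\leqslant C\|\tilde R\|\leqslant C\|R\|$, and restricting \eqref{eq:close} to $E^n$ proves \eqref{eq:main}.

\medskip
\emph{Necessity in Theorem~\ref{th:4}.} Let $R$ be dimension-free. Then \eqref{eq:main} provides $\mathcal K$-valued measures $\Phi^{(d)}$ of uniformly bounded total variation with $R_{\Phi^{(d)}}\to R$. A subsequence converges vaguely on $[0,\infty)$ to a finite measure $\Phi$. It is $\mathcal K$-valued because $\mathcal K$ is a closed convex cone. For $\xi\neq0$ the integrands in \eqref{eq:infinite} are continuous and vanish at infinity, so $R(\xi)=R_\Phi(\xi)$. Both sides are continuous, so they also agree at $\xi=0$.

\medskip
\emph{The atom and uniqueness.} The atom $\varphi=\Phi(\{0\})$ contributes the constant $\mathsf E[F_\varphi(\zeta)]$ to $R_\Phi$. By \eqref{eq:N}, this constant is $F_\psi(p)$ for every $p$, where
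\[
\psi_\tau=\sum_{\pi\preceq\tau}\varphi_\pi\ \text{ if }s(\tau)=0,\qquad\psi_\tau=0\ \text{ otherwise}.
\]
The constant is nonnegative in every dimension, so Lemma~\ref{lem:cone}(b) with $d\to\infty$ gives $\psi\in\mathcal K$. Replacing the atom $\varphi$ by $\psi$ leaves $R_\Phi$ unchanged and achieves the stated normalisation.

Let $n\geqslant r+1$. By Lemma~\ref{lem:diagrams}(a), $R$ determines the coefficient of each $L^\tau(\xi)$ in \eqref{eq:infinite} for $\xi\neq0$. By the uniqueness of the Laplace transform, it determines the measures $t^{s(\tau)}\sum_{\pi\preceq\tau}\mathrm d\Phi_\pi(t)$. Induction along $\preceq$ determines $\Phi$ on $(0,\infty)$. For $s(\tau)=0$, the atom of this measure at $0$ is $\Phi_\tau(\{0\})$, by the normalisation. So $\Phi$ is unique.

\medskip
\emph{The expansion of the field.} We have $\sum_qv_q(x)v_q(y)=\mathsf E[\ee^{\ii(\zeta,x-y)}]$, and the series may be differentiated term by term. For $\alpha,\alpha'\in H_k$ this gives
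\[
\sum_q\bigl(B^\alpha(\nabla)v_q\bigr)(x)\,\bigl(B^{\alpha'}(\nabla)v_q\bigr)(y)^\top=\ii^{s(\alpha)-s(\alpha')}\,\mathsf E\bigl[\ee^{\ii(\zeta,x-y)}L^{\alpha\alpha'}(\zeta)\bigr].
\]
Since $s(\alpha)\equiv s(\alpha')\pmod2$, the power of $\ii$ is cancelled by the signs in the expansion. Also $\sum_\beta c^k_{\alpha\beta}c^k_{\alpha'\beta}=\varphi_{\alpha\alpha'}/k!$. By \eqref{eq:gram}, the expansion has the correlation tensor \eqref{eq:mixture}, and Karhunen's theorem applies. Theorem~\ref{th:4} is proved.

\medskip
\emph{Optimality in Theorem~\ref{th:5}.} Let $n\geqslant2$, and put
\[
\omega(\rho)=h_{d,0}(\sqrt d\,\rho)=\sum_{k=0}^\infty\frac{(-\rho^2/2)^k}{k!}\prod_{j=0}^{k-1}\left(1+\frac{2j}d\right)^{-1}.
\]
Let $R(\xi)$ be $\omega(\|\xi\|)$ times the identity of $V_n$. It extends to dimension $d$, and $\|R\|=1$. The product above lies between $1-a$ and $1-a+a^2$, where $a=k(k-1)/d$. So for fixed $\rho$ we have $\omega(\rho)=\ee^{-\rho^2/2}(1-\rho^4/(4d))+O(d^{-2})$, and
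\[
\omega(1)^2-\omega(0)\omega(\sqrt2)=\frac1{2\ee d}+O(d^{-2}).
\]
Let $R'$ be dimension-free, let $I=(1,\dots,1)$, and put $\omega'(\rho)=R'_{II}(\rho e_2)$. In \eqref{eq:mixture}, the entry $F_{\varphi(t)}(\zeta)_{II}$ is nonnegative and depends on $\zeta_1$ only. Hence $\omega'$ has the form \eqref{eq:schoenberg} with a positive measure, and the Cauchy--Schwarz inequality gives $\omega'(1)^2\leqslant\omega'(0)\omega'(\sqrt2)$. If $\varepsilon=\|R-R'\|\leqslant1$, then replacing $\omega$ by $\omega'$ changes each of the two products by at most $3\varepsilon$. Thus $\varepsilon\geqslant1/(12\ee d)+O(d^{-2})$. \qed

\section{Concluding remarks}\label{sec:4}

For $r=0$, equation \eqref{eq:infinite} is \eqref{eq:schoenberg}. For $r=1$ it says that the dimension-free correlation tensors are
\[
R_{ij}(\xi)=\int_0^\infty\ee^{-t^2\rho^2/2}\bigl[\delta_{ij}\dd\Phi_1(t)+(\delta_{ij}-t^2\xi_i\xi_j)\dd\Phi_2(t)\bigr]
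\]
with arbitrary finite positive measures $\Phi_1$ and $\Phi_2$. For symmetric tensors of rank $2$ on $E^3$, uniqueness shows that $\Phi_\pi$ takes a common value $\Phi_q$ on the diagrams in the $q$th term of \eqref{eq:lomakin}. So Lomakin's tensor is dimension-free if and only if, with $k=\ee^{-t^2\rho^2/2}$,
\begin{gather*}
a_1=\int k\dd(\Phi_1+2\Phi_4+\Phi_5),\qquad a_2=\int k\dd(\Phi_2+2\Phi_3+\Phi_5),\\
a_3=-\int t^2k\dd(\Phi_3+\Phi_5),\qquad a_4=-\int t^2k\dd(\Phi_4+\Phi_5),\qquad a_5=\int t^4k\dd\Phi_5,
\end{gather*}
where the finite measures $\Phi_2$, $\Phi_3$ and $\left(\begin{smallmatrix}\Phi_1&\Phi_4\\ \Phi_4&\Phi_5\end{smallmatrix}\right)$ are nonnegative.

The part of the conjecture about the number of integrals is true. In Theorem~\ref{th:3} write $f(\lambda)=\sum_ju_j(\lambda)\mathbf v_j(\lambda)$, where $u_j\geqslant0$, $\sum_ju_j=1$, and $\mathbf v_j(\lambda)$ lies in the convex hull of the $j$th component. Then \eqref{eq:finite} becomes a sum of $N$ integrals with respect to the measures $u_j\dd\mu$.

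It is asked in \cite{Survey} whether such arbitrary measurable functions can be avoided. For $G=O(d)$, suppose that every correlation tensor is a finite sum $\sum_i\int K_i(\lambda,\xi)\dd\Phi_i(\lambda)$ with positive measures $\Phi_i$. Here the $K_i(\lambda,\cdot)$ are fixed correlation tensors whose spectral measures lie on the sphere of radius $\lambda$. Take $\mu$ concentrated at $1$ and $f(1)$ extreme. By uniqueness, $f(1)$ is the normalised density of one of the $K_i(1,\cdot)$. So there are only finitely many extreme points, and all $m_j$ equal $1$. Conversely, if all $m_j$ equal $1$, the $\mathbf v_j$ are constant. Thus a formula of this kind exists exactly when the restriction of $U$ to $O(d-1)$ is multiplicity-free.

All three division algebras occur in Theorem~\ref{th:1}. For trivial $G$ and $p\neq0$, the extreme points form $\mathbb CP^{\dim V-1}$. Now let $G\subset O(3)$ be generated by the product $g$ of a quarter-turn and the reflection in the plane of rotation. Let $V$ consist of $m$ copies of that plane, and let $p\neq0$ lie on the axis. The operators $\ii$ and $U(g)\kappa$ anticommute and both have square $-I$. So $W=\mathbb H^m$, and the extreme points form $\mathbb HP^{m-1}$.

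We have not determined the best constant $C_r$ in Theorem~\ref{th:5}, or its growth with the rank.

\end{document}
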